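\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Robust uniqueness without minimality]{Robust uniqueness of equilibrium states for chain transitive partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a chain transitive $C^1$ partially hyperbolic diffeomorphism with one-dimensional center, and let $\phi$ be a H\"older potential whose oscillation is smaller than the gap between the unstable and stable entropies of $f$. We show that every $C^1$ diffeomorphism near $f$ has exactly one equilibrium state for $\phi$. No foliation is assumed to be minimal, and the bound on the oscillation is optimal.
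\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space and let $\phi$ be a continuous real function, called a potential. The topological pressure $P(f,\phi)$ is the exponential growth rate of the number of distinguishable orbit segments, each one weighted by the values of $\phi$ along it. For $\phi=0$ it is the topological entropy $h_{top}(f)$. The variational principle expresses it in terms of the set $\cM_f$ of invariant probability measures:
\begin{equation}\label{e-var}
P(f,\phi)=\sup_{\mu\in\cM_f}P_\mu(f,\phi),\qquad P_\mu(f,\phi):=h_\mu(f)+\int\phi\,d\mu .
\end{equation}
The measures that attain the supremum are the \emph{equilibrium states} of $(f,\phi)$; for $\phi=0$ they are the \emph{measures of maximal entropy}. Two basic questions are whether there is only one such measure, and whether this remains so after a perturbation of $f$.

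For transitive uniformly hyperbolic systems and H\"older potentials, both questions were settled by the work of Sinai, Bowen and Ruelle \cite{Sin72,Bow74,Rue78}. Transitivity also gives uniqueness of the measure of maximal entropy for $C^\infty$ surface diffeomorphisms with positive entropy, by Buzzi, Crovisier and Sarig \cite{BCS22}. Lin and Tian \cite{LT26} recently showed that there is at most one in class $C^{1+}$. For partially hyperbolic diffeomorphisms with one-dimensional center, on the other hand, even robust topological mixing is not enough \cite{RRTU12}.

In this last class, Climenhaga and Thompson \cite{CT21} deduced uniqueness from their criterion \cite{CT16}, assuming minimality of the strong foliations and a definite sign for the central exponents of the maximizing measures. Mongez and Pacifico \cite{MP23} obtained a robust statement by combining the improved criterion of \cite{PYY22} with the unstable and stable entropies $h^u(f)$ and $h^s(f)$. Their theorem says that if $f$ is $C^{1+}$, its unstable foliation is minimal, $\phi$ is H\"older and
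\[
h^u(f)-h^s(f)>\sup\phi-\inf\phi,
\]
then $(g,\phi)$ has a unique equilibrium state for all $C^{1+}$ diffeomorphisms $g$ that are $C^1$-close to $f$. Their method has since been adapted to endomorphisms \cite{ZZ25} and, still under a minimality assumption, to centers that split into several lines \cite{LL25}.

Without minimality, the available general results give finiteness. For $C^{1+}$ diffeomorphisms with $h^u(f)\ne h^s(f)$, the number of ergodic measures of maximal entropy is finite and upper semicontinuous, and there are similar statements for potentials \cite{MP24}; see also \cite{MPP25,BCS25}. As explained in \cite{MP24}, that approach does not exclude several such measures on one transitive set.

We prove that minimality can be replaced by chain transitivity, that is, by the mere absence of a proper attractor. We also remove the $C^{1+}$ assumption, both on $f$ and on its perturbations. Throughout, $M$ is a closed connected manifold.

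\begin{main}\label{t-A}
Let $f:M\to M$ be a chain transitive $C^1$ partially hyperbolic diffeomorphism with $\dim E^c=1$, and let $\phi$ be a H\"older potential. Assume that
\begin{equation}\label{e-gap}
|h^u(f)-h^s(f)|>\sup\phi-\inf\phi
\end{equation}
or, more generally, that every ergodic equilibrium state of $(f,\phi)$ has entropy larger than $\min\{h^s(f),h^u(f)\}$. Then there are a $C^1$ neighborhood $\cU$ of $f$ and $\eps>0$ such that $(g,\psi)$ has a unique equilibrium state for every $g\in\cU$ and every H\"older potential $\psi$ with $\|\psi-\phi\|_{C^0}<\eps$. This measure depends continuously on $(g,\psi)$ in the $C^1\times C^0$ topology.
\end{main}

The theorem applies to every transitive $f$ and to every volume preserving $f$ satisfying \eqref{e-gap}. Since minimality of the unstable foliation implies transitivity, it contains the theorem of \cite{MP23}. To our knowledge, the uniqueness is new even for $\phi=0$ and a transitive $C^\infty$ diffeomorphism $g=f$. The bound is optimal: Proposition~\ref{p-sharp} gives a chain transitive example with infinitely many ergodic equilibrium states for which the two sides of \eqref{e-gap} are equal and positive.

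The reason why so little recurrence suffices is that, above the entropy $h^s(f)$, stable manifolds have no boundary. Write
\[
W^-(x)=\{y\in M: d(f^nx,f^ny)\to0\text{ as }n\to+\infty\}.
\]
A \emph{$cs$-path} is a finite concatenation of arcs tangent to $E^c$ and paths inside strong stable leaves. A set is \emph{$u$-saturated} if it is a union of strong unstable leaves. The next result assumes neither recurrence nor dynamical coherence.

\begin{main}\label{t-B}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with $\dim E^c=1$. Let $\mu$ be an ergodic measure with $h_\mu(f)>h^s(f)$, and let $\mathcal C$ be the chain recurrence class containing $\supp\mu$.
\begin{enumerate}
\item The central exponent of $\mu$ is negative and, for $\mu$-almost every $x$, every $cs$-path starting at $x$, however long, is contained in $W^-(x)$.
\item Every compact invariant $u$-saturated set that meets $\mathcal C$ contains $\supp\mu$.
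\item For each H\"older potential, $\mathcal C$ carries at most one ergodic equilibrium state with entropy larger than $h^s(f)$.
\end{enumerate}
\end{main}

For derived from Anosov diffeomorphisms of $\bT^3$, item (1) corresponds to a result of Rodriguez Hertz, Ures and Yang \cite{RUY22}, which relies on the semiconjugacy to the linear model and on \cite{VY17}. In general there is no model. We show instead that if stable manifolds had a boundary, then the entropy of $\mu$ would be bounded by the growth of two strong stable disks. Boundaries of Pesin manifolds were used for compact center leaves in \cite{RRTU12}, and the comparison between the entropy of a measure and that of a boundary is familiar from Buzzi's work \cite{Buz97}.

Robustness comes from the following statement, which involves only the sign of the central exponent.

\begin{main}\label{t-C}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with $\dim E^c=1$ and let $\phi$ be a H\"older potential. Assume that all ergodic equilibrium states of $(f,\phi)$ have negative central exponent. Then their number $N$ is finite, and $N=1$ if the unstable foliation is minimal. Every pair $(g,\psi)$ that is $C^1\times C^0$-close to $(f,\phi)$, with $\psi$ H\"older, has at least one and at most $N$ ergodic equilibrium states. If $N=1$, the equilibrium state depends continuously on $(g,\psi)$.
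\end{main}

In \cite{MP24} this semicontinuity is proved for $C^{1+}$ diffeomorphisms under a gap between $h^u$ and $h^s$, and it is noted that the method there gives no information on perturbations if only the sign condition is assumed. Symbolic codings are not available to us in class $C^1$, so we compare equilibrium states by gluing orbits, in the tradition of \cite{Bow74}. The gain of pressure comes from varying the time at which an orbit switches from one measure to the other, and detecting that time through one-sided Birkhoff averages. This device is also used by Lin and Tian \cite{LT26} for measures of maximal entropy on surfaces.

\subsubsection*{Organization of the paper}
Section~\ref{s-prel} fixes the notation and collects the geometric and ergodic tools. In Section~\ref{s-cons} we study measures with $h_\mu(f)>h^s(f)$ and prove the first two items of Theorem~\ref{t-B}. Section~\ref{s-crit} contains the uniqueness criterion, and Section~\ref{s-proofs} completes the proofs of the three theorems. In Section~\ref{s-ex} we treat all derived from Anosov diffeomorphisms of $\bT^3$, with no recurrence assumption, and we show that \eqref{e-gap} is sharp.

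\section{Preliminaries}\label{s-prel}

\subsection{Pressure and chain recurrence}
We write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$ and $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$. A set is $(n,\eps)$-separated if its points are at mutual $d_n$-distance larger than $\eps$. For every $\eps>0$,
\begin{equation}\label{e-sep}
P(f,\phi)\ge\limsup_{n\to\infty}\frac1n\log\sup\Big\{\sum_{x\in E}e^{S_n\phi(x)}:E\text{ is $(n,\eps)$-separated}\Big\}.
\end{equation}
Almost every ergodic component of an equilibrium state is an equilibrium state; see \cite{Wal82} for these facts.

An $\eps$-chain is a sequence $y_0,\dots,y_l$, $l\ge1$, with $d(fy_j,y_{j+1})<\eps$. Two points lie in the same \emph{chain recurrence class} if, for every $\eps>0$, each can be joined to the other by an $\eps$-chain. The support of an ergodic measure lies in a single class. The map $f$ is \emph{chain transitive} if $M$ itself is a class, and then so is $f^{-1}$. As $M$ is connected, this holds whenever all points are nonwandering.

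\subsection{Partially hyperbolic systems}
\begin{definition}
A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nontrivial bundles, a Riemannian metric and $\xi<1$ such that
\[
\|Df v^s\|<\|Df v^c\|<\|Df v^u\|,\qquad \|Df v^s\|<\xi,\qquad \|Df v^u\|>\xi^{-1}
\]
for all unit vectors $v^*\in E^*_x$ and all $x\in M$.
\end{definition}

From now on $f$ is partially hyperbolic and $\dim E^c=1$. Every $g$ that is $C^1$-close to $f$ satisfies the definition with the same metric and the same $\xi$, and the bundles depend continuously on $(g,x)$. The bundles $E^s$ and $E^u$ are tangent to invariant continuous foliations with $C^1$ leaves $W^s(x)$ and $W^u(x)$, whose compact pieces vary continuously in the $C^1$ topology \cite{HPS77}. For $*=s,u$, we denote by $d^*$ the distance in the leaves and by $W^*_r(x)$ the closed $d^*$-ball of radius $r$. A foliation is \emph{minimal} if all its leaves are dense.

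\subsubsection{Local geometry}
A \emph{center curve} is a unit speed $C^1$ curve $\sigma:\bR\to M$ tangent to $E^c$, and a \emph{center arc} is a compact piece of one. By Peano's theorem there is a center curve through each point, possibly more than one. A \emph{$cs$-path} is a concatenation of finitely many \emph{legs}, each of which is a center arc or a Lipschitz path in a leaf of $W^s$. We define $cu$-paths in the same way, and we write $|\gamma|$ for the length of $\gamma$.

\begin{lemma}\label{l-local}
There are $C\ge1$, $\rho\in(0,1]$ and a $C^1$ neighborhood $\cU_0$ of $f$ such that the following holds for every $g\in\cU_0$ and every center curve $\sigma$ of $g$, with $x=\sigma(0)$.
\begin{enumerate}
\item[(a)] The disks $W^s_\rho(\sigma(t))$, $|t|\le\rho$, are pairwise disjoint. If $z$ belongs to the one with parameter $t$, then $|t|+d^s(\sigma(t),z)\le C\,d(x,z)$.
\item[(b)] If $d(x,y)\le\rho/C$, there are $t$ and $z\in W^s(\sigma(t))\cap W^u(y)$ with
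\[
|t|+d^s(\sigma(t),z)+d^u(z,y)\le C\,d(x,y).
\]
The same is true with $s$ and $u$ exchanged.
\item[(c)] If $z\in W^u_\rho(y)$ and $d(g^ny,g^nz)\le2\rho$ for all $n\ge0$, then $z=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose the exponential chart at $x$ with a linear map, so that the splitting at $x$ becomes the coordinate splitting and $\sigma'(0)$ becomes a unit vector $e$. These charts are uniformly bi-Lipschitz. On a ball of uniform radius, the three bundles are as close as we wish to the coordinate subspaces. Hence the chords of $\sigma$ and the chords of local stable disks lie in two narrow transverse cones, and their lengths are comparable to the intrinsic distances. This gives (a).

For (b), write $\sigma(t)=te+\theta^c(t)$. Parametrize the local stable disk of a point $q$ as the graph $v\mapsto q+v+\theta^s(q,v)$, and the local unstable disk of $y$ as $w\mapsto y-w+\theta^u(w)$. The three error terms are continuous and bounded by $|t|/10$, $|v|/10$ and $|w|/10$. The required intersection is a fixed point of
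\[
v+te+w\longmapsto y+\theta^u(w)-\theta^c(t)-\theta^s(\sigma(t),v).
\]
This map sends the closed ball of radius $2|y|$ into itself, so Brouwer's theorem applies.

For (c), let $\Gamma$ bound $\|Dg\|$, and take $\rho$ so small that $d^u\le2d$ for pairs with $d^u\le4\Gamma\rho$. If $z\ne y$, then at the first time at which $d^u(g^ny,g^nz)>4\rho$ we have $d(g^ny,g^nz)>2\rho$.
\end{proof}

We fix finitely many compact foliation boxes for the stable foliation of $f$ whose interiors cover $M$, and we reduce $\rho$ so that every ball of radius $3\rho$ lies in one of them. We set $r_0=\rho/(4C)$.

\subsubsection{Contracting orbit segments}
Let $\varphi^c_g(x)=\log\|Dg|_{E^c_x}\|$, and let $\lambda^c(\mu,g)=\int\varphi^c_g\,d\mu$ be the central exponent of $\mu\in\cM_g$. Given $\chi>0$, an orbit segment $(x,n)$ is \emph{$\chi$-contracting} for $g$ if
\[
\sum_{i=0}^{j-1}\varphi^c_g(g^ix)\le-2\chi j\qquad\text{for }1\le j\le n .
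\]
Let $H_\chi(g)$ be the compact set of points $x$ for which this holds for all $n$. The next lemma is the usual hyperbolic time argument.

\begin{lemma}\label{l-contr}
For every $\chi>0$ there are $r_\chi\in(0,r_0]$ and a neighborhood $\cU_\chi\subset\cU_0$ of $f$ such that, for $g\in\cU_\chi$:
\begin{enumerate}
\item[(a)] if $(x,n)$ is $\chi$-contracting and $\gamma$ is a $cs$-path starting at $x$ with $|\gamma|\le r_\chi$, then $|g^j\gamma|\le e^{-\chi j}|\gamma|$ for $0\le j\le n$;
\item[(b)] if $\mu\in\cM_g$ and $\lambda^c(\mu,g)\le-3\chi$, then $\mu(H_\chi(g))\ge\chi/\|\varphi^c_g\|_{C^0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r_\chi$ and $\cU_\chi$ so that $|\varphi^c_g(y)-\varphi^c_g(z)|\le\chi$ when $d(y,z)\le r_\chi$. A vector in $E^s_z\cup E^c_z$ is stretched by at most $e^{\varphi_g^c(z)}$. So if $|g^i\gamma|\le r_\chi$ for $i<j$, then $|g^j\gamma|\le e^{-2\chi j+\chi j}|\gamma|$, and (a) follows by induction.

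By the maximal ergodic theorem, the integral of $\varphi^c_g+2\chi$ over $M\setminus H_\chi(g)$ is nonnegative. Its integral over $H_\chi(g)$ is therefore at most $-\chi$, which gives (b).
\end{proof}

\subsubsection{Existence of equilibrium states}\label{ss-exist}
By Liao, Viana and Yang \cite{LVY13}, there is $\eps_0>0$ such that every $g$ in a $C^1$ neighborhood of $f$ is entropy expansive at scale $\eps_0$. By Bowen \cite{Bow72}, it follows that $h_\mu(g)=h_\mu(g,\alpha)$ for every $\mu\in\cM_g$ and every finite Borel partition $\alpha$ of diameter at most $\eps_0$. Using partitions whose boundaries have zero measure, one obtains that $(g,\mu)\mapsto h_\mu(g)$ is upper semicontinuous. In particular, every continuous potential has an ergodic equilibrium state.

\subsection{Stable and unstable entropy}
Let $N_n(x)$ be the least number of disks $W^s_1(\cdot)$ needed to cover $f^{-n}(W^s_1(x))$.

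\begin{definition}
The \emph{stable} and \emph{unstable entropies} of $f$ are
\[
h^s(f)=\sup_{x\in M}\limsup_{n\to\infty}\frac1n\log N_n(x),\qquad h^u(f)=h^s(f^{-1}).
\]
\end{definition}

A stable disk of radius $1$ is covered by a bounded number of stable disks of any given smaller radius, and $f^{-1}$ expands $d^s$. So these numbers coincide with those defined through separated sets in \cite{HHW17,MP23}. Both are at most $h_{top}(f)$ \cite{HHW17}.

\begin{lemma}\label{l-unif}
For every $b>h^s(f)$ there is $C_b$ such that $N_n(x)\le C_be^{bn}$ for all $x$ and $n$.
\end{lemma}

\begin{proof}
For each $x$ there is $m\ge1$ such that $f^{-m}(W^s_1(x))$ is covered by at most $e^{bm}$ stable disks of radius $1/2$. By continuity of the foliation, $N_m(y)\le e^{bm}$ for all $y$ near $x$. By compactness, there is $m_0$ such that every $y$ satisfies this inequality for some $1\le m\le m_0$. Then $a_n=\sup_yN_n(y)$ satisfies $a_n\le\max_{1\le m\le m_0}e^{bm}a_{n-m}$ for $n\ge m_0$. Hence $a_ne^{-bn}$ is bounded.
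\end{proof}

\subsection{Partitions and returns}
For a finite partition $\alpha$, let $\alpha(x)$ be the atom containing $x$ and let $\alpha_m^n=\bigvee_{j=m}^nf^{-j}\alpha$. We call a point $x$ \emph{$(c,\chi)$-interior} if
\[
B(f^jx,ce^{-\chi|j|})\subset\alpha(f^jx)\qquad\text{for all }j\in\bZ .
\]
The following construction goes back to \cite{LS82}.

\begin{lemma}\label{l-part}
Given $\mu\in\cM_f$ and $\chi,\eps>0$, there is a finite Borel partition of diameter at most $\eps$ for which $\mu$-almost every $x$ is $(c,\chi)$-interior for some $c=c(x)>0$.
\end{lemma}

\begin{proof}
For $p\in M$, the function $r\mapsto\sum_{j\in\bZ}\mu\{x:|d(x,p)-r|\le e^{-\chi|j|}\}$ is integrable, by Fubini's theorem. Cover $M$ by finitely many balls $B(p,r)$ with $r<\eps/2$ for which this sum is finite. Take the partition that they generate and apply the Borel--Cantelli lemma.
\end{proof}

All our lower bounds on numbers of orbits come from the next lemma. It will matter that the loss in (a) is only a constant factor.

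\begin{lemma}\label{l-ret}
Let $\mu$ be ergodic, let $\alpha$ be a finite Borel partition of diameter at most $\eps_0$, and let $G$ be a Borel set with $\mu(G)>0$.
\begin{enumerate}
\item[(a)] Let $\phi$ be continuous. For infinitely many $n$ there is a set $E\subset G\cap f^{-n}G$, with at most one point in each atom of $\alpha_0^{n-1}$, such that
\[
\sum_{x\in E}e^{S_n\phi(x)}\ge\tfrac14\,\mu(G)^2e^{nP_\mu(f,\phi)} .
\]
\item[(b)] For infinitely many $n$ there is an atom $\Omega$ of $\alpha_n^\infty$ such that $\Omega\cap G\cap f^{-n}G$ meets at least $\frac12\mu(G)^2e^{nh_\mu(f)}$ atoms of $\alpha_0^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in L^1(\mu)$ have zero mean, and let $z_n$ be real numbers such that $z_n\ge\int_{G\cap f^{-n}G}e^{S_nF}d\mu$. We first show that
\begin{equation}\label{e-abel}
\limsup_{n\to\infty}z_n\ge\mu(G)^2 .
\end{equation}
Let $\mu_G$ be the normalized restriction of $\mu$ to $G$, and let $R_k$ be the $k$-th return time to $G$. By Kac's formula, $\int R_k\,d\mu_G=k/\mu(G)$ and $\int S_{R_k}F\,d\mu_G=0$. For $s>0$, Jensen's inequality gives
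\[
\sum_{n\ge1}e^{-sn}z_n\ge\mu(G)\sum_{k\ge1}\int e^{S_{R_k}F-sR_k}\,d\mu_G\ge\mu(G)\sum_{k\ge1}e^{-sk/\mu(G)} .
\]
Multiplying by $s$ and letting $s\to0$, we obtain \eqref{e-abel}.

Let $I=I_\mu(\alpha\,|\,\alpha_1^\infty)$ be the conditional information function. Then $\int I\,d\mu=h_\mu(f,\alpha)=h_\mu(f)$ and, by the chain rule, $S_nI=I_\mu(\alpha_0^{n-1}|\,\alpha_n^\infty)$. That is, if $\mu_\Omega$ are the conditional measures on the atoms of $\alpha_n^\infty$ and $A\in\alpha_0^{n-1}$, then $e^{S_nI}=1/\mu_\Omega(A)$ almost everywhere on $A\cap\Omega$. Thus
\[
\int_Ae^{S_nI}\,d\mu_\Omega\le1\qquad\text{for every $A$ and almost every }\Omega .
\]
For (a), we may therefore apply \eqref{e-abel} to $F=I+\phi-P_\mu(f,\phi)$ and
\[
z_n=e^{-nP_\mu(f,\phi)}\sum_{A}\ \sup_{A\cap G\cap f^{-n}G}e^{S_n\phi},
\]
where the sum is over the atoms that meet $G\cap f^{-n}G$. In each of them we pick a point of $G\cap f^{-n}G$ realizing at least half of the supremum. For (b), apply \eqref{e-abel} to $F=I-h_\mu(f)$ and $z_n=m_ne^{-nh_\mu(f)}$, where $m_n$ is the largest number of atoms of $\alpha_0^{n-1}$ met by a set $\Omega\cap G\cap f^{-n}G$.
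\end{proof}

\section{Consequences of \texorpdfstring{$h_\mu(f)>h^s(f)$}{large entropy}}\label{s-cons}

\subsection{The central exponent}
The first lemma also follows from the $C^1$ Ledrappier--Young formula of Gan, Tong and Yang \cite{GTY25}. We include a short direct proof. It uses Katok's formula \cite[Theorem 1.1]{Kat80}: for ergodic $\mu$, the entropy $h_\mu(f)$ is the limit as $\eps\to0$ of the exponential growth rate of the least number of $d_n$-balls of radius $\eps$ that cover a set of measure at least $1/2$.

\begin{lemma}\label{l-neg}
If $\mu$ is ergodic and $h_\mu(f)>h^s(f)$, then $\lambda^c(\mu,f)<0$. Consequently $h_{top}(f)=\max\{h^s(f),h^u(f)\}$.
\end{lemma}

\begin{proof}
Suppose that $\lambda^c(\mu,f)\ge0$, and fix $\chi>0$ and $b>h^s(f)$. There are $K>0$ and a set $G$ with $\mu(G)\ge1/2$ such that $\|Df^{-j}|_{E^c_y}\|\le e^{K+\chi j}$ for all $y\in G$ and $j\ge0$. Let $\eps\le\rho$ be so small that $\log\|Df^{-1}|_{E^c}\|$ varies by at most $\chi$ between points at distance at most $\eps$. For $n\ge1$ put $\delta_n=\eps e^{-K-2\chi n}$. The induction of Lemma~\ref{l-contr}(a) shows that a $cu$-path $\gamma$ starting in $G$ with $|\gamma|\le\delta_n$ satisfies $|f^{-j}\gamma|\le\eps$ for $0\le j\le n$.

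Take a $(\delta_n/C)$-dense set $Q\subset M$ with $O(e^{2\chi n\dim M})$ points. By Lemma~\ref{l-local}(b), every $y\in G$ is joined by such a $cu$-path to a point of $W^s_1(q)$, for some $q\in Q$. By Lemma~\ref{l-unif}, each $f^{-n}(W^s_1(q))$ is covered by $O(e^{bn})$ stable disks of radius $\eps$. Hence $f^{-n}G$ is covered by $O(e^{(b+2\chi\dim M)n})$ balls of radius $3\eps$ for $d_n$. Katok's formula gives $h_\mu(f)\le b+2\chi\dim M$, and so $h_\mu(f)\le h^s(f)$.

The last assertion follows by applying this to $f$ and to $f^{-1}$.
\end{proof}

\subsection{The geometry of a stable set}
We need to know that a stable set $W^-(y)$ has bounded geometry, even at places where it is very thin in the central direction. Some care is required because $E^c$ need not be uniquely integrable. Put
\[
d_\infty(y,z)=\sup_{n\ge0}d(f^ny,f^nz),\qquad Z=\Big\{y:\limsup_{n\to\infty}\tfrac1nS_n\varphi_f^c(y)<0\Big\}.
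\]
Each stable set is a union of leaves of $W^s$, and $W^-(y)\subset Z$ when $y\in Z$. If $y\in Z$, $\chi$ is small and $m\ge0$ maximizes $S_m\varphi^c_f(y)+2\chi m$, then $f^my\in H_\chi(f)$. So Lemma~\ref{l-contr}(a) gives the following property, for all $y\in Z$ and $\eps>0$:
\begin{equation}\label{e-short}
\text{all short enough $cs$-paths from $y$ lie in }\{z\in W^-(y):d_\infty(y,z)<\eps\}.
\end{equation}

Call a path \emph{tame} if it lies in $W^-(y)$ for some $y\in Z$ and is continuous for the metric $d_\infty$. By \eqref{e-short}, every $cs$-path contained in such a stable set is tame. Let $\hat d(y,z)\in[0,\infty]$ be the infimum of the diameters, measured with $d$, of the tame paths from $y$ to $z$. Then $\hat d\ge d$, and $\hat d$ satisfies the triangle inequality.

\begin{lemma}\label{l-strip}
Let $y\in Z$, let $\sigma$ be a center curve with $\sigma(0)=y$, and let $J$ be the connected component of $0$ in $\{t\in[-\rho,\rho]:\sigma(t)\in W^-(y)\}$. If $\hat d(y,z)<2r_0$, then $z\in W^s_\rho(\sigma(t))$ for some $t\in J$.
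\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to W^-(y)$ be a tame path from $y$ to $z$ of diameter less than $2r_0$. Let $T$ be the set of $\tau$ such that $\gamma(\tau)\in W^s_\rho(\sigma(t))$ for some $t\in J$. Since $0\in T$, it suffices to show that $T$ is closed and open.

Let $\tau_k\in T$ converge to $\tau$. We may assume that the corresponding $t_k\in J$ converge to some $t$. Then $\gamma(\tau)\in W^s_\rho(\sigma(t))$, so $\sigma(t)\in W^-(\gamma(\tau))=W^-(y)$. Thus $t\in J$, and $T$ is closed.

Now let $w=\gamma(\tau)\in W^s_\rho(\sigma(t))$ with $t\in J$. By Lemma~\ref{l-local}(a), $|t|+d^s(\sigma(t),w)\le\rho/2$. Put $w'=\gamma(\tau')$ and let $\tau'\to\tau$. By continuity of the stable foliation, there are points $w_1\in W^s_{3\rho/4}(w')$ with $w_1\to\sigma(t)$. Apply Lemma~\ref{l-local}(b) to $\sigma(t+\cdot)$ and $w_1$. It gives $t'\to t$ and $w_2\in W^s(\sigma(t'))\cap W^u(w_1)$ such that $d^s(\sigma(t'),w_2)\to0$ and $d^u(w_1,w_2)\to0$. By \eqref{e-short} at the point $\sigma(t)$, we have $t'\in J$ eventually and $d_\infty(\sigma(t),w_2)\to0$. Since $\gamma$ is tame,
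\begin{align*}
d_\infty(w_1,w_2)&\le d_\infty(w_1,w')+d_\infty(w',w)+d_\infty(w,\sigma(t))+d_\infty(\sigma(t),w_2)\\
&\le\tfrac34\rho+\tfrac12\rho+o(1).
\end{align*}
For $\tau'$ close to $\tau$, Lemma~\ref{l-local}(c) then gives $w_1=w_2$, so that $w'\in W^s_\rho(\sigma(t'))$. Hence $T$ is open.
\end{proof}

For $y\in Z$, let $\cR(y,R)$ be the set of endpoints of the $cs$-paths that start at $y$, have length at most $R$ and are contained in $W^-(y)$.

\begin{lemma}\label{l-pack}
Given $R,\delta>0$ there is $K(R,\delta)$ such that, for every $y\in Z$, the set $\cR(y,R)$ is covered by at most $K(R,\delta)$ subsets of $W^-(y)$ of $\hat d$-diameter at most $\delta$.
\end{lemma}

\begin{proof}
We may assume $\delta\le r_0/2$. We first cover $\{z:\hat d(y,z)<2r_0\}$ by a number $K_0$ of such sets, with $K_0$ independent of $y\in Z$.

Take $\sigma$ and $J$ as in Lemma~\ref{l-strip}. Let $\Phi$ be one of the fixed foliation boxes containing $B(y,3\rho)$. It is defined on a product of two cubes, and its plaques are the images of the maps $\Phi(\cdot,w)$. Let $w(t)$ be the transverse coordinate of $\sigma(t)$, and put
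\[
\Psi(v,t)=\Phi(v,w(t)),\qquad(v,t)\in[0,1]^{\dim E^s}\times J .
\]
The image of $\Psi$ lies in $W^-(y)$, and by Lemma~\ref{l-strip} it contains the set that we want to cover. If $L$ bounds the $d^s$-diameters of the plaques, then
\[
d\big(f^n\Psi(v,t),f^n\Psi(v',t')\big)\le2L\xi^n+d_\infty(\sigma(t),\sigma(t')).
\]
Together with \eqref{e-short} and the continuity of each $f^n\circ\Psi$, this shows that $\Psi$ is continuous for $d_\infty$. So $\Psi$ maps straight segments to tame paths. For the metric $d$, the map $\Psi$ has a modulus of continuity that does not depend on $y$ or $\sigma$, because there are finitely many boxes and $\sigma$ has unit speed. Cutting the domain of $\Psi$ into a bounded number of small convex pieces gives the required cover.

Suppose now that $\cR(y,R)$ is covered by $K$ nonempty subsets of $W^-(y)$ of $\hat d$-diameter at most $\delta$, and choose a point in each. Every point of $\cR(y,R+r_0)$ is within $\hat d$-distance $r_0+\delta<2r_0$ of a chosen point. So $KK_0$ sets suffice for $\cR(y,R+r_0)$, and we can take $K(R,\delta)=K_0^{\lceil R/r_0\rceil}$.
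\end{proof}

\subsection{Stable sets have no boundary}
This is the main step of the paper.

\begin{proposition}\label{p-complete}
Let $\mu$ be ergodic with $h_\mu(f)>h^s(f)$. For $\mu$-almost every $x$, every $cs$-path starting at $x$ is contained in $W^-(x)$.
\end{proposition}

\begin{proof}
The pairs $(x,y)$ that are joined by a $cs$-path with at most $k$ legs, each of length at most $1$, form a compact set. Let $Y_k$ be the set of points $x$ belonging to such a pair with $y\notin W^-(x)$. It is the projection of a Borel set, hence $\mu$-measurable. We must show that $\mu(Y)=0$, where $Y=\bigcup_kY_k$.

Suppose not. Since $Y$ is invariant, $\mu(Y)=1$. By Lemmas~\ref{l-neg} and \ref{l-contr}(b), there are $\chi$ and $k$ with $\mu(H_\chi(f)\cap Y_k)>0$. Put $r=r_\chi$. There is $\eta\in(0,r/2]$ such that, for every $p\in M$,
\begin{equation}\label{e-thin}
\bigcup_{d(q,p)\le\eta}W^s_\rho(q)\quad\text{contains no center arc of length }\frac r{4k}.
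\end{equation}
Indeed, otherwise the Arzel\`a--Ascoli theorem would produce a center arc inside a single disk $W^s_\rho(p)$, which is tangent to $E^s$.

Let $\alpha$ be given by Lemma~\ref{l-part}, with diameter at most $\min\{\eps_0,\eta/C\}$. Choose $c>0$ and a Borel set $G\subset H_\chi(f)\cap Y_k$ of positive measure that consists of $(c,\chi)$-interior points. Let $n$ satisfy $k\xi^n\le r/4$, and let $\Omega$ be an atom of $\alpha_n^\infty$ for which
\[
X=\Omega\cap G\cap f^{-n}G
\]
is nonempty. Fix $x_0\in X$ and put $p=f^nx_0$, so that $p\in H_\chi(f)$. Fix a center curve $\sigma$ with $\sigma(0)=p$, and let
\[
\Delta=W^s_\rho(\sigma(-\eta))\cup W^s_\rho(\sigma(\eta)).
\]
By Lemma~\ref{l-contr}(a), $\Delta\subset W^-(p)$.

\begin{claim}\label{c-exit}
Every $x\in X$ is joined to a point of $f^{-n}\Delta$ by a $cs$-path of length at most $k$ contained in $W^-(x_0)$.
\end{claim}

\begin{proof}[Proof of the claim]
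Since $x,x_0\in\Omega$, we have $d_\infty(p,f^nx)\le\eta/C$. Lemma~\ref{l-local}(b) gives $z\in W^s(\sigma(t_0))\cap W^u_\eta(f^nx)$ with $|t_0|+d^s(\sigma(t_0),z)\le\eta$. By Lemma~\ref{l-contr}(a), $d_\infty(p,z)\le\eta$, and so $z=f^nx$ by Lemma~\ref{l-local}(c). In particular, $p$ is joined to $f^nx$ by a $cs$-path of length at most $r/2$.

Let $\gamma$ be a path as in the definition of $Y_k$, going from $x$ to a point outside $W^-(x)$. Every $cs$-path from $p$ of length at most $r$ lies in $W^-(p)=W^-(f^nx)$. Therefore $|f^n\gamma|>r/2$, and the initial piece $\gamma'$ of $f^n\gamma$ of length $r/2$ lies in $W^-(p)$, within $\hat d$-distance $r<2r_0$ of $p$. By Lemmas~\ref{l-strip} and \ref{l-local}(a), each point $\gamma'(\tau)$ belongs to $W^s_\rho(\sigma(t(\tau)))$ for a unique $t(\tau)\in[-\rho,\rho]$. The function $t(\cdot)$ has closed graph, so it is continuous. Its initial value is $t_0\in[-\eta,\eta]$.

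The stable legs of $f^n\gamma$ have total length at most $k\xi^n\le r/4$. Hence $\gamma'$ contains a center arc of length $r/(4k)$. By \eqref{e-thin}, $|t(\tau)|>\eta$ for some $\tau$, and so $\gamma'$ meets $\Delta$. The corresponding initial piece of $\gamma$ is the required path.
\end{proof}

Fix $b$ with $h^s(f)<b<h_\mu(f)$. By Lemma~\ref{l-unif}, $f^{-n}\Delta$ is covered by at most $2C_be^{bn}$ disks $W^s_1(y_i)$, with $y_i\in W^-(x_0)\subset Z$. By Claim~\ref{c-exit}, $X\subset\bigcup_i\cR(y_i,k+1)$. Put $\delta=\min\{c,r\}/(2C)$. By Lemma~\ref{l-pack}, $X$ is covered by at most
\begin{equation}\label{e-count}
2C_b\,K(k+1,\delta)\,e^{bn}
\end{equation}
sets of $\hat d$-diameter at most $\delta$.

Let $x,x'\in X$ satisfy $\hat d(x,x')\le\delta$. By Lemmas~\ref{l-strip} and \ref{l-local}(a), they are joined by a $cs$-path of length at most $C\delta$. Since $x\in H_\chi(f)$, we get $d(f^jx,f^jx')<ce^{-\chi j}$ for all $j\ge0$. Since $x$ is $(c,\chi)$-interior, $x$ and $x'$ lie in the same atom of $\alpha_0^{n-1}$.

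Thus \eqref{e-count} bounds the number of atoms of $\alpha_0^{n-1}$ that meet $X$, for all large $n$ and all $\Omega$. As $b<h_\mu(f)$, this contradicts Lemma~\ref{l-ret}(b).
\end{proof}

\subsection{Chain recurrence classes}
We now show that the closure of these stable sets contains a repeller, and hence a whole chain recurrence class.

\begin{proposition}\label{p-chain}
Let $\mu$ be ergodic with $h_\mu(f)>h^s(f)$, and let $\mathcal C$ be the chain recurrence class containing $\supp\mu$. Every compact invariant $u$-saturated set $\Lambda$ that meets $\mathcal C$ contains $\supp\mu$.
\end{proposition}

\begin{proof}
Choose $x\in\supp\mu$ as in Proposition~\ref{p-complete}, with $\omega(x)=\supp\mu$. Let $\Sigma$ be the set of endpoints of all $cs$-paths that start on the orbit of $x$. Then $f(\Sigma)=\Sigma$, and $\omega(a)=\supp\mu$ for every $a\in\Sigma$. A $cs$-path that starts in $\Sigma$ stays in $\Sigma$. So Lemma~\ref{l-local}(b) shows that, whenever $d(y,\Sigma)<\rho/C$,
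\begin{equation}\label{e-rep}
W^u(y)\cap\Sigma\ne\emptyset\qquad\text{and}\qquad d(f^{-n}y,\Sigma)\le C\xi^nd(y,\Sigma)\quad\text{for all }n\ge0 .
\end{equation}

Let $y\in\Lambda\cap\mathcal C$. Fix $m$ with $C\xi^m\le1/2$, and let $0<\beta<\rho/C$. If $\eps$ is small, any $\eps$-chain $y=y_0,\dots,y_l=x$ satisfies $d(y_{j-i},f^{-i}y_j)\le\beta/2$ for $0\le i\le\min\{m,j\}$. By \eqref{e-rep}, if $j\ge m$ and $d(y_j,\Sigma)\le\beta$, then $d(y_{j-m},\Sigma)\le\beta$. Starting from $y_l\in\Sigma$, we reach an index $j<m$ with $d(y_j,\Sigma)\le\beta$. One more use of \eqref{e-rep} gives $d(y,\Sigma)\le(C+1)\beta$.

Since $\beta$ is arbitrary, $d(y,\Sigma)=0$, and so $W^u(y)$ contains a point $a\in\Sigma$. Then $a\in\Lambda$, and $\supp\mu=\omega(a)\subset\Lambda$.
\end{proof}

\section{A criterion for uniqueness}\label{s-crit}

For $\mu\in\cM_f$, let $\Lambda^u(\mu)$ be the closure of $\bigcup_{x\in\supp\mu}W^u(x)$. It is the smallest compact $u$-saturated set containing $\supp\mu$, and it is invariant. The aim of this section is the following $C^1$ substitute for the uniqueness of equilibrium states in a homoclinic class \cite{BCS22}.

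\begin{theorem}\label{t-crit}
Let $\phi$ be H\"older, and let $\mu_0,\mu_1$ be ergodic equilibrium states of $(f,\phi)$ with negative central exponents. If $\Lambda^u(\mu_0)=\Lambda^u(\mu_1)$, then $\mu_0=\mu_1$.
\end{theorem}

\subsection{Gluing orbit segments}
We use the standard construction along unstable leaves, as in \cite{CT21,MP23}, keeping track of the exponential closeness.

\begin{lemma}\label{l-glue}
Let $\xi\le e^{-\chi}<1$, $g\in\cU_\chi$ and $0<\delta\le r_\chi$. Let $(x_i,n_i)$, $1\le i\le k$, be $\chi$-contracting segments for $g$ with $n_i\ge1$. Let $\tau_i\ge0$ be integers such that, for $i<k$,
\begin{equation}\label{e-link}
d(y,g^{n_i}x_i)\le\delta e^{-\chi n_i}\ \Longrightarrow\ d\big(x_{i+1},\,g^{\tau_i}(W^u_{\delta/2}(y))\big)\le\frac\delta{2C}.
\end{equation}
Put $T_i=\sum_{l<i}(n_l+\tau_l)$. Then there is $z\in M$ such that
\[
d(g^{T_i+j}z,g^jx_i)\le\frac{2\delta}{1-\xi}\,e^{-\chi\min\{j,\,n_i-j\}}\qquad(1\le i\le k,\ 0\le j\le n_i).
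\]
\end{lemma}

\begin{proof}
We construct points $z_i$ such that $x_i$ is joined to $g^{T_i}z_i$ by a $cs$-path of length at most $\delta$, starting with $z_1=x_1$. Given $z_i$, Lemma~\ref{l-contr}(a) yields $d(g^{T_i+j}z_i,g^jx_i)\le\delta e^{-\chi j}$ for $0\le j\le n_i$. So \eqref{e-link} applies to $y=g^{T_i+n_i}z_i$. By Lemma~\ref{l-local}(b), the set $g^{\tau_i}(W^u_\delta(y))$ contains the endpoint of a $cs$-path from $x_{i+1}$ of length at most $\delta$. We define $g^{T_{i+1}}z_{i+1}$ to be this point.

For $i\le l<k$ and $0\le j\le n_i$, backward contraction along unstable leaves gives
\[
d(g^{T_i+j}z_{l+1},g^{T_i+j}z_l)\le\delta\,\xi^{\,n_i-j+l-i}.
\]
Summing over $l$, the point $z=z_k$ satisfies $d(g^{T_i+j}z,g^jx_i)\le\delta e^{-\chi j}+\delta\xi^{n_i-j}/(1-\xi)$.
\end{proof}

Suppose that $x$ and $f^nx$ are both $(c,\chi)$-interior for a partition $\alpha$. We say that the $g$-orbit of $z$ \emph{follows $(x,n)$ from time $T$} if
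\[
d(g^{T+j}z,f^jx)\le\tfrac c2\,e^{-\chi\min\{j,\,n-j\}}\qquad\text{for }0\le j<n .
\]
In this case
\begin{equation}\label{e-name}
B\big(g^{T+j}z,\tfrac c2e^{-\chi n}\big)\subset\alpha(f^jx)\qquad\text{for }0\le j<n .
\end{equation}
If $\phi$ is H\"older, summing two geometric series also gives a constant $V=V(\phi,c,\chi)$, independent of $n$, such that
\begin{equation}\label{e-bowen}
\Big|\sum_{j=0}^{n-1}\phi(g^{T+j}z)-\sum_{j=0}^{n-1}\phi(f^jx)\Big|\le V .
\end{equation}

\subsection{Lower semicontinuity of the pressure}
The next statement is usually derived from approximation by horseshoes \cite{Kat80,Gel16}. It also follows quickly from the lemmas above.

\begin{proposition}\label{p-lsc}
If $\mu\in\cM_f$ is ergodic, $\lambda^c(\mu,f)<0$ and $\phi$ is H\"older, then $\liminf_{g\to f}P(g,\phi)\ge P_\mu(f,\phi)$, where $g\to f$ in the $C^1$ topology.
\end{proposition}

\begin{proof}
Take $\chi>0$ with $\lambda^c(\mu,f)\le-6\chi$ and $\xi\le e^{-\chi}$. Take $\alpha$ as in Lemma~\ref{l-part}, of diameter at most $\eps_0$. For some $c>0$, the $(c,\chi)$-interior points of $H_{2\chi}(f)$ form a set of positive measure. Put $\delta=\min\{r_\chi,c(1-\xi)/8\}$, and let $G$ be a Borel subset of this set with positive measure and diameter at most $\delta/(6C)$. Let $n$ and $E$ be given by Lemma~\ref{l-ret}(a), with $e^{-\chi n}\le1/(6C)$.

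If $g$ is close enough to $f$, then for every $x\in E$ the segment $(x,n)$ is $\chi$-contracting for $g$, and
\[
d(g^jx,f^jx)\le\min\Big\{\frac c4e^{-\chi n},\frac\delta{6C}\Big\}\qquad\text{for }0\le j\le n .
\]
Hence \eqref{e-link} holds with $\tau_i=0$ for any $x_1,\dots,x_k\in E$. Lemma~\ref{l-glue} gives a point whose $g$-orbit follows each $(x_i,n)$ from time $(i-1)n$. By \eqref{e-name}, the points obtained from distinct $k$-tuples are $(kn,\frac c3e^{-\chi n})$-separated for $g$. By \eqref{e-bowen} and \eqref{e-sep},
\[
P(g,\phi)\ge P_\mu(f,\phi)+\frac1n\Big(\log\frac{\mu(G)^2}4-V\Big).
\]
Since $n$ can be taken arbitrarily large, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t-crit}}
Adding a constant to $\phi$, we may assume that $P(f,\phi)=0$. We suppose that $\mu_0\ne\mu_1$ and show that $P(f,\phi)>0$.

Take $\chi>0$ with $\xi\le e^{-\chi}$ and $\lambda^c(\mu_i,f)\le-3\chi$ for $i=0,1$. Apply Lemma~\ref{l-part} to $(\mu_0+\mu_1)/2$. We choose the diameter of $\alpha$ at most $\eps_0$, and so small that some atom $A$ satisfies $\mu_0(A)>\mu_1(A)$. The function $\theta=\mathbf 1_A-\frac12(\mu_0(A)+\mu_1(A))$ is constant on atoms. By Lemma~\ref{l-contr}(b) and Birkhoff's theorem, there are $c>0$, $n_0\ge1$ and Borel sets $G_i'\subset H_\chi(f)$ of $(c,\chi)$-interior points, with $\mu_i(G_i')>0$, such that for all $q\ge n_0$
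\begin{equation}\label{e-sign}
S_q\theta(f^{-q}x)>0\quad\text{if }x\in G_0',\qquad\quad S_q\theta(y)<0\quad\text{if }y\in G_1' .
\end{equation}
Put $\delta=\min\{r_\chi,c(1-\xi)/4\}$.

\smallskip
\noindent\emph{Step 1: transitions.}
Choose $a_i$ in the support of $\mu_i|_{G_i'}$ with $\omega(a_i)=\supp\mu_i$. The set $f^\tau(W^u_{\delta/4}(a_i))$ contains an unstable disk centered at $f^\tau a_i$ whose radius tends to infinity with $\tau$. Hence these sets accumulate on every point of $\Lambda^u(\mu_i)$, and in particular on $a_{1-i}$. By continuity of the unstable foliation, there are $\tau_0,\tau_1\ge0$ and $0<\delta'\le\delta/(4C)$ such that
\[
f^{\tau_i}(W^u_{\delta/2}(y))\cap B\big(a_{1-i},\delta/(4C)\big)\ne\emptyset\qquad\text{for all }y\in B(a_i,2\delta').
\]
Let $G_i=G_i'\cap B(a_i,\delta')$, so that $\mu_i(G_i)>0$. Increase $n_0$ so that $\delta e^{-\chi n_0}\le\delta'$. Then \eqref{e-link} holds with gap $\tau_i$ whenever a segment of length at least $n_0$ that ends in $G_i$ is followed by a segment that starts in $G_{1-i}$.

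\smallskip
\noindent\emph{Step 2: words.}
Put $\kappa=\frac14\min_i\mu_i(G_i)^2$ and $V'=2V+(\tau_0+\tau_1)\|\phi\|_{C^0}$, and fix $m$ such that
\[
m\kappa^2e^{-V'}\ge2 .
\]
By Lemma~\ref{l-ret}(a) for $\mu_0$, we choose lengths $n_0<n_1<\dots<n_m$ with $n_{l+1}-n_l\ge n_0+\tau_0$, and sets $E_l\subset G_0\cap f^{-n_l}G_0$ for $1\le l\le m$. By the same lemma for $\mu_1$, we then choose one length $n_*>n_m$ and a set $E_*\subset G_1\cap f^{-n_*}G_1$. Since $P_{\mu_i}(f,\phi)=0$,
\[
\sum_{x\in E_l}e^{S_{n_l}\phi(x)}\ge\kappa,\qquad\sum_{y\in E_*}e^{S_{n_*}\phi(y)}\ge\kappa .
\]

A \emph{letter} is a triple $(l,x,y)$ with $1\le l\le m$, $x\in E_l$ and $y\in E_*$. It stands for the segment $(x,n_l)$, a gap $\tau_0$, the segment $(y,n_*)$ and a gap $\tau_1$. Its duration is at most $\ell=2n_*+\tau_0+\tau_1$. A word $w$ of $k$ letters has total duration $T(w)\in[k,k\ell]$. By Step 1 and Lemma~\ref{l-glue}, there is a point $z_w$ whose $f$-orbit follows the $2k$ segments of $w$ from the prescribed times. By \eqref{e-bowen},
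\begin{equation}\label{e-weight}
\sum_we^{S_{T(w)}\phi(z_w)}\ge\big(m\kappa^2e^{-V'}\big)^k\ge2^k .
\end{equation}

\smallskip
\noindent\emph{Step 3: separation.}
Let $w\ne w'$ be words of $k$ letters. Let $(l,x,y)$ and $(l',x',y')$ be their first differing letters, with $l\le l'$. These letters start at the same time $T$. We claim that there is a time at which the orbits of $z_w$ and $z_{w'}$ are both following a segment and lie in different atoms of $\alpha$.

If $l=l'$, then $x\ne x'$ or $y\ne y'$, and the claim follows from \eqref{e-name} and the choice of the sets in Lemma~\ref{l-ret}(a). If $l<l'$, put $q=n_{l'}-n_l-\tau_0$, so that $n_0\le q<n_*$. During the time interval $[T+n_l+\tau_0,\,T+n_{l'})$, the orbit of $z_w$ follows the first $q$ iterates of $(y,n_*)$, while the orbit of $z_{w'}$ follows the last $q$ iterates of $(x',n_{l'})$. Here $y\in G_1$ and $f^{n_{l'}}x'\in G_0$. By \eqref{e-name} and \eqref{e-sign}, the sum of $\theta$ over this interval is negative for the first orbit and positive for the second. This proves the claim.

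By \eqref{e-name}, the points $z_w$ with a given duration $T(w)=T'$ form a $(T',\frac c3e^{-\chi n_*})$-separated set. For some $T'\in[k,k\ell]$, these words contribute at least $2^k/(k\ell)$ to \eqref{e-weight}. Letting $k\to\infty$ in \eqref{e-sep}, we get $P(f,\phi)\ge(\log2)/\ell>0$, a contradiction. \qed

\section{Proofs of Theorems \ref{t-A}, \ref{t-B} and \ref{t-C}}\label{s-proofs}

\subsection{Proof of Theorem~\ref{t-B}}
Item (1) is Lemma~\ref{l-neg} together with Proposition~\ref{p-complete}, and item (2) is Proposition~\ref{p-chain}. Let $\mu_0,\mu_1$ be ergodic equilibrium states carried by $\mathcal C$, both with entropy larger than $h^s(f)$. Their central exponents are negative. Each $\Lambda^u(\mu_i)$ meets $\mathcal C$, so it contains $\supp\mu_{1-i}$ by item (2). Hence $\Lambda^u(\mu_0)=\Lambda^u(\mu_1)$, and Theorem~\ref{t-crit} gives $\mu_0=\mu_1$. \qed

\subsection{Proof of Theorem~\ref{t-C}}
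Existence was recalled in Section~\ref{ss-exist}. If the unstable foliation is minimal, then $\Lambda^u(\mu)=M$ for every $\mu$, and $N=1$ by Theorem~\ref{t-crit}. We prove the remaining assertions in three steps.

\smallskip
\noindent\emph{Step 1: limits of equilibrium states.}
Let $(g_n,\psi_n)\to(f,\phi)$, and let $\nu_n$ be equilibrium states of $(g_n,\psi_n)$ converging to $\nu$. Apply Proposition~\ref{p-lsc} to an ergodic equilibrium state of $(f,\phi)$. Since entropy is upper semicontinuous and pressure is $1$-Lipschitz in the potential,
\[
P_\nu(f,\phi)\ge\limsup_nP(g_n,\psi_n)\ge P(f,\phi).
\]
So $\nu$ is an equilibrium state of $(f,\phi)$.

The equilibrium states of $(f,\phi)$ form a compact set. By ergodic decomposition, $\lambda^c(\cdot,f)$ is negative on it, hence less than $-3\chi$ for some $\chi>0$. It follows that there are $\kappa>0$ and an open neighborhood of $(f,\phi)$, with $g\in\cU_\chi$, in which every equilibrium state $\nu$ of $(g,\psi)$ satisfies
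\[
\lambda^c(\nu,g)\le-3\chi\qquad\text{and}\qquad\nu(H_\chi(g))\ge\kappa .
\]
The second inequality comes from Lemma~\ref{l-contr}(b). Let $Q(\nu)\subset\supp\nu$ be the support of $\nu|_{H_\chi(g)}$.

\smallskip
\noindent\emph{Step 2: finiteness.}
Let $\nu,\nu'$ be ergodic equilibrium states of such a pair $(g,\psi)$, with $\psi$ H\"older. We claim that
\begin{equation}\label{e-close}
d(Q(\nu),\supp\nu')<\frac{r_\chi}C\quad\text{and}\quad d(Q(\nu'),\supp\nu)<\frac{r_\chi}C\quad\Longrightarrow\quad\nu=\nu' .
\end{equation}
The first inequality gives $y\in\supp\nu'$ and $x\in H_\chi(g)$ with $\omega(x)=\supp\nu$ and $d(x,y)<r_\chi/C$. By Lemmas~\ref{l-local}(b) and \ref{l-contr}(a), $W^u(y)$ contains a point that is forward asymptotic to $x$. Hence $\supp\nu\subset\Lambda^u(\nu')$. By symmetry $\Lambda^u(\nu)=\Lambda^u(\nu')$, and Theorem~\ref{t-crit} applied to $(g,\psi)$ proves \eqref{e-close}.

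In particular, the sets $Q(\nu)$ of distinct ergodic equilibrium states are at distance at least $r_\chi/C$. So $(f,\phi)$ has finitely many of them, say $\mu_1,\dots,\mu_N$.

\smallskip
\noindent\emph{Step 3: perturbations.}
We follow the scheme of \cite{MP24}. Suppose that $(g_n,\psi_n)\to(f,\phi)$, with $\psi_n$ H\"older, and that each pair has distinct ergodic equilibrium states $\nu_n^0,\dots,\nu_n^N$. Along a subsequence, $\nu_n^i\to\nu^i$, and the restrictions of $\nu_n^i$ to $H_\chi(g_n)$ converge to a measure $m^i\le\nu^i$ of mass at least $\kappa$. Pick $x^i\in\supp m^i$. Then $d(x^i,Q(\nu_n^i))\to0$.

By Step 1, $\nu^i$ is a convex combination of $\mu_1,\dots,\mu_N$. So there is $j(i)$ with
\[
x^i\in\supp\mu_{j(i)}\subset\supp\nu^i .
\]
Two indices $i\ne i'$ have $j(i)=j(i')$. Then $x^i\in\supp\nu^{i'}$, which implies $d(x^i,\supp\nu_n^{i'})\to0$. The same holds with $i$ and $i'$ exchanged. By \eqref{e-close}, $\nu_n^i=\nu_n^{i'}$ for large $n$, a contradiction.

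Finally, if $N=1$, every nearby pair $(g,\psi)$ with $\psi$ H\"older has a unique equilibrium state, and its central exponent is negative. Step 1, with $(g,\psi)$ in the role of $(f,\phi)$, gives continuity at $(g,\psi)$. \qed

\subsection{Proof of Theorem~\ref{t-A}}
A diffeomorphism and its inverse have the same equilibrium states, so we may assume that $h^s(f)\le h^u(f)$. If \eqref{e-gap} holds, then by \eqref{e-var} every equilibrium state $\mu$ satisfies
\[
h_\mu(f)\ge h_{top}(f)+\inf\phi-\sup\phi\ge h^u(f)+\inf\phi-\sup\phi>h^s(f).
\]
It is therefore enough to work under the more general hypothesis. Since $M$ is a single chain recurrence class, Theorem~\ref{t-B} shows that $(f,\phi)$ has exactly one ergodic equilibrium state, and that its central exponent is negative. Theorem~\ref{t-C} with $N=1$ concludes the proof. \qed

\begin{remark}
We do not know whether chain transitivity can be dropped altogether. Doing so would imply that every Anosov diffeomorphism $F$ of a connected manifold has a unique measure of maximal entropy. To see this, apply the statement to $F^k\times L$, where $k$ is large and $L$ is a hyperbolic automorphism of $\bT^2$ whose stable line is taken as the center.
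\end{remark}

\section{Derived from Anosov examples}\label{s-ex}

\subsection{The three-torus}
Let $A$ be an automorphism of $\bT^3$ with eigenvalues $0<\lambda_1<\lambda_2<\lambda_3$, where $\lambda_2\ne1$. A partially hyperbolic diffeomorphism $f$ isotopic to $A$ is called \emph{derived from Anosov}. We use the following known facts.
\begin{itemize}
\item The automorphism $A$ is a topological factor of $f$ \cite{Fra70}.
\item There are invariant foliations $\cF^{cs}$ and $\cF^c$, tangent to $E^s\oplus E^c$ and $E^c$. The leaves of $\cF^{cs}$ are subfoliated by $\cF^c$ and by $W^s$, and each of them meets every leaf of $W^u$. The lift of $W^s$ to $\bR^3$ is quasi-isometric: $d^s\le Qd+Q$ for some constant $Q$. See \cite{Pot15,HP14}.
\end{itemize}

For these maps, uniqueness of the measure of maximal entropy goes back to Ures \cite{Ure12}, and it is recovered in \cite{MP23} under a volume expansion condition. Equilibrium states were studied in \cite{CFT19} for Ma\~n\'e's examples and in \cite{CrT19} for potentials that factor through $A$. The next result holds in the whole isotopy class.

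\begin{theorem}\label{t-DA}
Let $f$ be a $C^1$ derived from Anosov diffeomorphism of $\bT^3$. Every H\"older potential with $\sup\phi-\inf\phi<|\log\lambda_2|$ has a unique equilibrium state, and this measure depends continuously on $(f,\phi)$.
\end{theorem}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, assume $\lambda_2<1$. We bound $h^s(f)$ as in \cite{MP23}. A lift of $f^{-1}$ differs from $A^{-1}$ by a bounded map, so its $n$-th iterate sends a lifted stable segment to a set of diameter $O(\lambda_1^{-n})$. By quasi-isometry, the length of this set is also $O(\lambda_1^{-n})$. Thus $h^s(f)\le-\log\lambda_1$. On the other hand,
\[
h_{top}(f)\ge h_{top}(A)=-\log\lambda_1-\log\lambda_2 .
\]
Hence every ergodic equilibrium state $\mu$ has $h_\mu(f)>h^s(f)$.

Any two points of a leaf of $\cF^{cs}$ are joined by a $cs$-path. By Theorem~\ref{t-B}(1), the central exponent of $\mu$ is negative, and $W^-(x)$ meets every unstable leaf for $\mu$-almost every $x$. So every nonempty compact invariant $u$-saturated set contains $\supp\mu$. It follows that $\Lambda^u(\mu)$ is the same for all ergodic equilibrium states, and Theorems~\ref{t-crit} and \ref{t-C} apply.
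\end{proof}

\subsection{The bound on the oscillation is sharp}
\begin{proposition}\label{p-sharp}
There are a $C^\infty$ partially hyperbolic diffeomorphism $f$ of $\bT^4$ with $\dim E^c=1$ and a $C^\infty$ potential $\phi$ such that:
\begin{enumerate}
\item $f$ is chain transitive but not transitive;
\item $\sup\phi-\inf\phi=h^u(f)-h^s(f)>0$;
\item $(f,\phi)$ has uncountably many ergodic equilibrium states of entropy $h^s(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be an automorphism of $\bT^2$ that reads $L(x,y)=(\lambda x,\lambda^{-1}y)$ in linear coordinates near the origin, with $0<\lambda<1$. Take smooth functions $\beta$ and $\vartheta$, supported in a small interval, such that $0\le\beta\le1$ and $-\lambda/2\le\vartheta'\le1$, with $\beta=1$ and $\vartheta(x)=x$ near $0$. Extend
\[
\Theta(x,y)=\big(x+(\lambda^{-1}-1)\beta(y)\vartheta(x),\,y\big)
\]
by the identity to a diffeomorphism of $\bT^2$, and put $f_0=L\circ\Theta$. The derivative of $f_0$ is triangular. Its diagonal entries are $\lambda+(1-\lambda)\beta\vartheta'\in(\lambda^2,1]$ and $\lambda^{-1}$. So $f_0$ has an invariant expanding line field transverse to the $x$-direction. On a small open square $U$ centered at the origin,
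\begin{equation}\label{e-square}
f_0^{-1}(x,y)=(x,\lambda y).
\end{equation}

The map $f=f_0\times L^2$ is partially hyperbolic, with $E^c$ the $x$-direction of the first factor and $E^s$ the stable direction of the second. We have $h^s(f)=h_{top}(L^2)$. Also $h_0:=h_{top}(f_0)>0$, because $f_0$ is isotopic to $L$. Thus $h_{top}(f)=h_0+h^s(f)$, and Lemma~\ref{l-neg} gives $h^u(f)-h^s(f)=h_0$.

By \eqref{e-square}, the open set $U\times\bT^2$ is backward invariant, so $f$ is not transitive. To see that $f$ is chain transitive, note that $E^s\oplus E^c$ is tangent to a minimal linear foliation along which $f$ does not increase distances. By minimality and Lemma~\ref{l-local}(b), there is $R$ such that each ball of radius $R$ in a leaf meets each disk $W^u_1(\cdot)$. Given $z,z'\in\bT^4$, $\eps>0$ and $n>2R/\eps+2$, choose $z''\in W^u_1(f^{-n}z')$ in the leaf ball of radius $R$ around $z$. With jumps of size at most $\eps/2$ along the leaves, a chain starting at $z$ merges with the orbit of $z''$ before time $n$. Since $d(f^nz'',z')\le\xi^n$, for large $n$ we obtain an $\eps$-chain from $z$ to $z'$.

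Let $\phi_0:\bT^2\to[0,h_0]$ be smooth, supported in $U$ and equal to $h_0$ near the origin. Let $\phi$ be its composition with the projection on the first factor, so that (2) holds. By \eqref{e-square}, an ergodic measure of $f_0$ either gives zero mass to $U$ or is the Dirac mass at a fixed point $(x,0)$. Therefore $P(f_0,\phi_0)=h_0$ and $P(f,\phi)=h_0+h^s(f)$. For every small $x$, the product of $\delta_{(x,0)}$ with the Lebesgue measure of $\bT^2$ is an ergodic equilibrium state of entropy $h^s(f)$.
\end{proof}

Neither strong foliation of this $f$ is minimal, so \cite{MP23} does not apply to it. Theorem~\ref{t-A} gives robust uniqueness for the potentials $t\phi$ with $0\le t<1$, and uniqueness fails at $t=1$. The example also shows that the strict inequality $h_\mu(f)>h^s(f)$ in Theorem~\ref{t-B} cannot be relaxed.

\end{document}
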